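\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newenvironment{remark}{\par\smallskip\noindent\textbf{Remark.}\ }{\par\smallskip}

\newcommand{\g}{\mathfrak g}
\newcommand{\CC}{\mathcal C}
\newcommand{\up}{{\uparrow}}
\newcommand{\dn}{{\downarrow}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}

\begin{document}

\begin{center}
{\Large\bf The quantum invariants shared by genus $2$ mutants}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Genus $2$ mutant knots are known to have the same quantum $sl(2)$ invariants. We construct a single pair of genus $2$ mutants which is distinguished by the quantum invariant of every other simple Lie algebra, in every non-trivial representation. We show that genus $2$ mutants share all rational Vassiliev invariants of degree at most $6$, so the degree $7$ examples of Morton and Ryder are best possible. We also determine all the evaluations of the Homfly polynomial which genus $2$ mutants share. Apart from the Alexander, Jones and trivial specialisations there are exactly eleven.
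\end{abstract}

\section{Introduction}

Mutation along a surface of genus $2$ goes back to Ruberman \cite{Ru}. We use the form given to it by Cooper and Lickorish \cite{CL}, where a knot inside an embedded genus $2$ handlebody is moved by the hyperelliptic involution of the handlebody. We call an invariant \emph{shared} if it agrees on every pair of knots related in this way.

The Alexander polynomial and the coloured Jones polynomials are shared \cite{CL,MT,DGST}. Ruberman \cite{Ru2} records the expectation that invariants from unitary groups of higher rank behave differently, and this has been confirmed by calculation on particular pairs. The Homfly polynomial is not shared \cite{MC,DGST}, and nor is the $sl(3)$ invariant of a $15$-dimensional module \cite{MHR}. Morton and Ryder \cite{MR} found a pair $S_{55},S'_{55}$ of $55$-crossing mutants which differ in their Kauffman polynomial, in their Homfly polynomial at $v=s^3$, and in a Vassiliev invariant of degree $7$. More recently Garoufalidis and Li \cite{GL} have shown, again by calculation, that the Links--Gould polynomial is not shared.

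Here we settle the question for all simple Lie algebras and all colours. Theorem \ref{all} gives one pair of genus $2$ mutants whose quantum invariants differ for every simple Lie algebra of rank at least $2$ and every non-trivial module. Thus such an invariant is shared if and only if the algebra is $sl(2)$. The proof needs no machine calculation. In theorem \ref{six} we show that all rational Vassiliev invariants of degree $\le6$ are shared, so $7$ is exactly the least degree in which genus $2$ mutants can differ.

We then turn to single values of the Homfly polynomial. Morton and Ryder noticed that every difference they calculated at $v=s^3$ had the factor $s^6+s^5+\dots+1$, and suggested that there might be a general reason. Theorem \ref{roots} supplies one. It is part of a complete classification, theorem \ref{locus}: the value at $(v,s)$ is shared if and only if $v^2=s^{2N}$, where either $|N|\le2$, or $|N|=3$ and $s^2$ is a root of unity of order $6$, $7$ or $8$. To exclude all other values we combine a skein calculation with the polynomials of $S_{55}$ and $S'_{55}$ published in \cite{MR}.

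\section{The general setting}

\subsection{Moving the involution to the tangle}

We adopt the description in \cite{MR}. The handlebody $W$ is a thickened square with two ribbons attached, and the involution $\tau$ is a half-turn which preserves the square and reverses each ribbon. A \emph{pure tangle} $F$ is a framed $2$-string link, oriented upwards. Laying the two ribbons along the arcs of $F$ embeds $W$ in $\mathbf R^3$, and every embedded handlebody arises like this. For a framed oriented link $P\subset W$ write $K(F,P)$ for its image. The genus $2$ mutant pairs are the pairs $K(F,P)$, $K(F,\tau P)$ where $P$ is a knot.

Let $\overline F$ be the result of giving $F$ a half-turn about the horizontal axis in the plane of the diagram, and orienting it upwards again. Applying this half-turn to the whole diagram shows that
\begin{equation}\label{bar}
K(F,\tau P)=K(\overline F,P).
\end{equation}
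The tangles $F$ and $\overline F$ have the same framings and linking number, so mutant knots have the same framing. Switching all crossings shows that the mirror images of a mutant pair are again a mutant pair.

\subsection{Coloured tangles}

If $P$ runs through the ribbons in $m_1$ and $m_2$ strings then $K(F,P)$ is the closure of the product of the $(m_1,m_2)$ parallel of $F$ with a tangle depending only on $P$.

In a ribbon category, colouring the arcs of $F$ by $X$ and $Y$ gives an endomorphism $F_{X,Y}$ of $X\otimes Y$, natural in $X$ and $Y$. When $P$ is coloured by $V$, the parallel of $F$ is represented by $F_{U_1,U_2}$, where $U_i$ is a tensor product of $m_i$ factors $V$ or $V^*$. By \eqref{bar}, the knot invariants of a semisimple ribbon category are therefore all shared provided that
\begin{equation}\label{sym}
F_{X,Y}=\overline F_{X,Y}\quad\text{for all pure tangles $F$}
\end{equation}
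whenever $X$ and $Y$ are simple.

\section{Quantum invariants of genus $2$ mutants}

Let $\g$ be a complex simple Lie algebra, let $\kappa$ be a positive multiple of its Killing form, and put $t=\sum\varepsilon_i\otimes\varepsilon_i$ for an orthonormal basis $\{\varepsilon_i\}$. For a finite-dimensional module $V$ write $J_V(K)\in\mathbf C[[\hbar]]$ for the quantum invariant of $K$ coloured by $V$. We need only two properties of the underlying ribbon category. It reduces to the symmetric category of $\g$-modules at $\hbar=0$, and, with $\hbar$ suitably scaled, a full twist of two strings acts as $1+\hbar t+O(\hbar^2)$.

Define $\iota_V$ by $\tr_V(xy)=\iota_V\kappa(x,y)$. This number is positive unless $\g$ acts trivially on $V$.

\subsection{One pair for all Lie algebras}

Write $(a,b)=aba^{-1}b^{-1}$. Let $a,b$ be the generators of $\pi_1(W)$ running through the two ribbons, in the direction of the arcs of the tangle, and compose paths from right to left. Take $P$ to be any knot in $W$ which represents
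\[w(a,b)=(a,(a,(a,b))).\]

The tangle is made from a commutator of pure braids, a device due to Stanford \cite{St}. Consider the bracket
\[\Lambda(\xi_1,\dots,\xi_8)=[\xi_1,[\xi_2,[\xi_3,[\,[\xi_4,\xi_7],[\xi_5,[\xi_6,\xi_8]]\,]]]].\]
Let $\alpha_j$ be the standard generator of the pure braid group on $9$ strings which links strings $j$ and $9$. Put $\beta=\Lambda(\alpha_1,\dots,\alpha_8)$, reading brackets as group commutators. For $j=1,\dots,5,7,8$ join the top of string $j$ to the bottom of string $j+1$ by an arc running down between their positions, behind the braid. This gives a pure tangle $F$ whose first arc contains strings $1$ to $6$ and whose second contains strings $7$ to $9$. The identity braid in place of $\beta$ gives the trivial tangle $I$.

Set $K=K(F,P)$ and $K'=K(F,\tau P)$, framing $P$ so that both have framing $0$.

\begin{theorem}\label{all}
For each simple Lie algebra $\g$ of rank at least $2$ there is a number $c_\g>0$ such that
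\[J_V(K)-J_V(K')=c_\g\,\iota_V\,\hbar^8+O(\hbar^9)\]
for every finite-dimensional module $V$. Hence the quantum invariant of a non-trivial module over a simple Lie algebra is shared if and only if the algebra is $sl(2)$.
\end{theorem}

\begin{proof}
For $x,y\in\g$ put $y_n=(\ad x)^ny$, and define a homogeneous polynomial of degree $9$ on $\g\oplus\g$ by
\[p(x,y)=\kappa([y_1,y_2],y_3).\]
We shall see that both the curve and the tangle give rise to $p$.

We start with the curve. Write $O(n)$ for terms of degree at least $n$ in $x,y$. If $u=O(d)$ is a Lie series, the Campbell--Hausdorff formula applied to $(e^x,e^u)=\exp(e^{\ad x}u)\exp(-u)$ gives
\[\log(e^x,e^u)=(e^{\ad x}-1)u+\tfrac12[u,[x,u]]+O(2d+2).\]
With $a=e^x$ and $b=e^y$ we get in turn
\begin{align*}
\log(a,b)&=y_1+\tfrac12y_2+\tfrac12[y_0,y_1]+O(4),\\
\log(a,(a,b))&=y_2+y_3+\tfrac12[y_0,y_2]+O(5),\\
\log w(a,b)&=y_3+\tfrac32y_4+\tfrac12[y_1,y_2]+\tfrac12[y_0,y_3]+O(6).
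\end{align*}
Elements of $\g$ have trace zero, and $\kappa(y_3,y_4)=\kappa(y_3,[y_0,y_3])=0$. So
\[\tr_Vw(e^x,e^y)=\dim V+\tfrac12\iota_V\bigl(\kappa(y_3,y_3)+p(x,y)\bigr)+O(10).\]
The function $\phi(a,b)=\tr_Vw(a,b)-\tr_Vw(a^{-1},b^{-1})$ therefore satisfies
\begin{equation}\label{phi}
\phi(e^x,e^y)=\iota_V\,p(x,y)+O(10).
\end{equation}

Now colour the strings of $\beta$ by any modules. Since $\alpha_j$ acts as $1+\hbar t_{j9}+O(\hbar^2)$, the braid $\beta$ acts as $1+\hbar^8\Theta+O(\hbar^9)$, where
\[\Theta=\Lambda(t_{19},\dots,t_{89})=\sum\kappa\bigl(\Lambda(\varepsilon_{i_1},\dots,\varepsilon_{i_8}),\varepsilon_{i_9}\bigr)\,\varepsilon_{i_1}\otimes\dots\otimes\varepsilon_{i_9}.\]
Thus $J_V(K(F,P))-J_V(K(I,P))$ is divisible by $\hbar^8$. Its coefficient of $\hbar^8$ is found by inserting $\Theta$ on the nine cables in the diagram of $K(I,P)$ and evaluating at $\hbar=0$.

If we insert the group elements $g_j=\exp(r_j\varepsilon_{i_j})$ on the cables instead, the value at $\hbar=0$ is $\tr_Vw(g_6\cdots g_1,\,g_9g_8g_7)$. Inserting $\varepsilon_{i_1}\otimes\dots\otimes\varepsilon_{i_9}$ gives the derivative $\partial^9/\partial r_1\cdots\partial r_9$ of this at $r=0$. The same holds for $\tau P$, which represents $w(a^{-1},b^{-1})$, and $K(I,\tau P)=K(I,P)$ by \eqref{bar}.

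It follows that $J_V(K)-J_V(K')$ is divisible by $\hbar^8$, and that its coefficient of $\hbar^8$ is the combination of ninth derivatives of $\phi(g_6\cdots g_1,g_9g_8g_7)$ prescribed by $\Theta$. By \eqref{phi} this function is
\[\iota_V\,p\Bigl(\sum_{j\le6}r_j\varepsilon_{i_j},\ \sum_{j\ge7}r_j\varepsilon_{i_j}\Bigr)\]
up to terms of degree at least $10$ in $r$. On the other hand
\[\kappa(\Lambda(x,x,x,x,x,x,y,y),y)=\kappa((\ad x)^3[y_1,y_2],y)=-p(x,y).\]
So the coefficient is $c_\g\iota_V$ with $c_\g=-p(\partial)p$, where $p(\partial)$ is given by replacing each coordinate in $p$ with the corresponding partial derivative.

Choose the basis $\{\varepsilon_i\}$ in $\sqrt{-1}\,\mathfrak k$, where $\mathfrak k$ is a compact real form. The structure constants are then imaginary. As $p$ contains seven brackets, its coefficients $p_\mu$ are imaginary too, and in multi-index notation
\[c_\g=\sum_\mu\mu!\,|p_\mu|^2.\]

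It remains to show that $p\ne0$. Take adjacent simple roots $\rho_1,\rho_2$, put $\rho_3=-\rho_1-\rho_2$, and let $E_1,E_2,E_3$ be root vectors for these three roots. Take $y=E_1+E_2+E_3$, and $x$ in the Cartan subalgebra with $\rho_1(x)=1$, $\rho_2(x)=2$. Then $y_n=E_1+2^nE_2+(-3)^nE_3$. The form $\kappa([\cdot,\cdot],\cdot)$ is alternating, so
\[p(x,y)=-120\,\kappa([E_1,E_2],E_3)\ne0.\]
The last statement of the theorem follows because the coloured Jones polynomials are shared.
\end{proof}

\begin{remark}
The vector representations show that $K$ and $K'$ have different Homfly polynomials at $v=s^N$ for every $N\ge3$. Their Kauffman polynomials differ under each specialisation to $so(N)$, $N\ge5$, and to $sp(2N)$, $N\ge2$.
\end{remark}

\subsection{Vassiliev invariants of low degree}

Equation \eqref{bar} connects mutation with the inversion of string links, which Duzhin and Karev \cite{DK} detected in degree $7$. They ask whether $7$ is minimal for string links. For mutants we can avoid that question, since only the classical Lie algebras need to be considered. The use of short necklaces below is taken from their paper.

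\begin{theorem}\label{six}
All rational Vassiliev invariants of degree at most $6$ are shared.
\end{theorem}

\begin{proof}
In these degrees the algebra of weight systems is generated by those of the modules over $gl(N)$ and $so(N)$ \cite{BN,Kn}. So it is enough to show that, for these Lie algebras $\g$ and any module, the weight system takes the same value on the Kontsevich integrals of $K(F,P)$ and $K(\overline F,P)$ up to degree $6$.

Use the framed Kontsevich integral $Z$ defined by an even associator. It commutes with taking parallels, with reversing strings, and with half-turns \cite{LM}. The value on $K(F,P)$ is then a $\mathbf C[[\hbar]]$-linear function, independent of $F$, of the image of $Z(F)$ in $U(\g)^{\otimes2}[[\hbar]]$. By symmetrisation we may write $Z(F)$ as a series of Jacobi diagrams with legs labelled $x$ or $y$. Passing to $Z(\overline F)$ multiplies each diagram with $k$ legs by $(-1)^k$ \cite{DK}.

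A diagram defines a polynomial function of $x,y\in\g$, which determines its image in $U(\g)^{\otimes2}$, and this polynomial is multiplicative under disjoint union. It therefore suffices to show that the polynomial $f$ of a connected diagram of degree $\le6$ vanishes when its number $k$ of legs is odd. Here $k\le7$, with equality only for trees.

Suppose that $k\le5$. The function $f$ is a polynomial in traces of words of length at most $5$ in the matrices $x,y$. In such a word one of the two letters occurs at most twice, so the reversed word is a cyclic shift of it. Hence $f(x^T,y^T)=f(x,y)$. Since $x\mapsto-x^T$ is an automorphism of $\g$ preserving the trace form, we also have $f(-x^T,-y^T)=f(x,y)$. As $f$ is homogeneous of odd degree, $f=0$.

For $k=7$, let $L_n$ be the degree $n$ part of the free Lie algebra on $x,y$. The rational space of trees with seven labelled legs is isomorphic to the kernel of the surjective bracket map $L_1\otimes L_6\to L_7$ \cite{Le}. This kernel is zero, since $\dim L_6=9$ and $\dim L_7=18$.
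\end{proof}

\begin{remark}
The same argument shows that no mutant pair has $sl(3)$ invariants differing before $\hbar^8$, so the exponent in theorem \ref{all} cannot be lowered. A connected diagram of degree $\le7$ with an odd number of legs has at most $7$ legs, and its polynomial $f$ changes sign under transposition. By Teranishi \cite{Te}, every invariant of two $3\times3$ matrices has the form $f_0+f_1\tr(x^2y^2xy)$, where $f_0,f_1$ are polynomials in traces of words of length $\le4$. So $f=\frac12f_1\tr(x^2y^2xy-yxy^2x^2)$, where $f_1$ is zero or has degree $1$. This vanishes on traceless matrices.
\end{remark}

\section{Shared values of the Homfly polynomial}

Put $z=s-s^{-1}$ and $q=s^2$. In the framed Homfly skein a positive crossing $\sigma$ satisfies $\sigma-\sigma^{-1}=z$, a positive curl gives a factor $v^{-1}$, and a trivial loop gives $\delta=(v^{-1}-v)/z$. Write $\langle L\rangle$ for the value of a framed link. For a knot $K$ with framing $n$ we have $\langle K\rangle=\delta v^{-n}H_K$, where $H_K\in\mathbf Z[v^{\pm2},z^2]$ is the Homfly polynomial. We use the notation
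\[\{n\}=v^{-1}s^n-vs^{-n},\qquad[n]=(s^n-s^{-n})/z,\]
and write $\Phi_n$ for the $n$th cyclotomic polynomial in $q$.

\subsection{Roots of unity with $v=s^3$}

Morton and Cromwell \cite{MC} showed that only repeated summands in a tensor product can detect Conway mutation, and Morton \cite{Mo} used a symmetry of the tangles to separate such summands. We separate them instead by the symmetry of the Dynkin diagram, which is available for every tangle.

\begin{theorem}\label{roots}
For any genus $2$ mutants $K,K'$, the difference $H_K-H_{K'}$ at $v=s^{\pm3}$ is divisible by $\Phi_6\Phi_7\Phi_8$.
\end{theorem}

\begin{proof}
The difference lies in $\mathbf Z[q^{\pm1}]$, and $s\mapsto s^{-1}$ exchanges the two substitutions. So it is enough to show that it vanishes at $v=s^{-3}$, $s=e^{\pi i/(k+3)}$, for $k=3,4,5$.

Let $\CC$ be the semisimple ribbon category of $sl(3)$ at level $k$, that is, tilting modules for the quantum group modulo negligible morphisms \cite[\S3.3]{BK}. Its simple objects are the simple Weyl modules $V(m,n)$ with $m+n\le k$. Its fusion rules come from the classical ones by the affine Weyl group reflection rule, and their multiplicities are at most the classical ones. The colour $V(1,0)$ gives the invariant $[3]H_K$ of a knot with framing $0$, and $[3]\ne0$. We prove \eqref{sym} in $\CC$.

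\smallskip
\emph{Summands of multiplicity one.}
The half-turn about the horizontal axis is the product of the half-turn in the plane and the half-turn about the vertical axis. In any ribbon category the first replaces the morphism of a $2$-tangle by its dual, and the second conjugates it by the braiding. In a semisimple ribbon category this gives:
\begin{itemize}
\item[$(*)$] if a simple object $Z$ occurs just once in $X\otimes Y$, then $\overline F_{X,Y}$ acts on $Z$ by the same scalar as $F_{X^*,Y^*}$ acts on $Z^*$.
\end{itemize}
Exchanging the two simple roots defines a ribbon automorphism $\gamma$ of $\CC$ with $\gamma^2=1$ and $\gamma X\cong X^*$. So in $\CC$ the maps $F_{X,Y}$ and $\overline F_{X,Y}$ agree on every summand of multiplicity one. In particular \eqref{sym} holds if $X$ or $Y$ is $V(m,0)$, by the Pieri rule.

\smallskip
\emph{Invertible objects.}
If \eqref{sym} holds for $X,Y$ then it holds for $G\otimes X,G'\otimes Y$ with $G,G'$ invertible. To see this, double the arcs of $F$ and colour them $G,X,G',Y$. The full twist of an invertible object with a simple object is a scalar. So by changes of crossing and framing we can replace the arcs coloured $G,G'$ with straight arcs in front of the others. The cost is a scalar which depends only on the framings and linking number of $F$, and is thus the same for $\overline F$.

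Tensoring with the invertible objects $V(k,0)$ and $V(0,k)$ permutes the triple $(k-m-n,m,n)$ cyclically. A triple containing a zero can be moved to that of some $V(m,0)$. The others are, up to rotation, $(k-2,1,1)$ and, when $k=5$, $(1,2,2)$. We may therefore assume that each of $X,Y$ is $\mathbf8=V(1,1)$ or, when $k=5$, $\mathbf{27}=V(2,2)$. The products are
\begin{align*}
\mathbf8\otimes\mathbf8&=\mathbf1+2\cdot\mathbf8+\mathbf{27}+N_1&&\text{(omit $\mathbf{27}$ if $k=3$)},\\
\mathbf8\otimes\mathbf{27}&=\mathbf8+2\cdot\mathbf{27}+N_1+N_2&&(k=5),\\
\mathbf{27}\otimes\mathbf{27}&=\mathbf1+2\cdot\mathbf8+2\cdot\mathbf{27}+N_1+N_2&&(k=5),
\end{align*}
where $N_1=V(3,0)+V(0,3)$ and $N_2=V(4,1)+V(1,4)$.

\smallskip
\emph{The repeated summands.}
Let $\CC^\gamma$ be the category of objects $U$ of $\CC$ equipped with an involutive isomorphism $\gamma U\to U$. It is a semisimple ribbon category, and forgetting the involution is a ribbon functor. A self-dual simple object $Z$ has two lifts $Z^\pm$, named by the sign of the involution on the highest weight vector. We show that the lifts of $\mathbf8$ and $\mathbf{27}$ are self-dual, and that each term $2\cdot Z$ above lifts to $Z^++Z^-$ in $X^+\otimes Y^+$. Then $(*)$, applied in $\CC^\gamma$, completes the proof.

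Let $\eta$ be a highest weight vector of $\mathbf8$, and let $f_1,f_2$ be the lowering operators. The Serre relations give $f_1f_2^2f_1\eta=f_2f_1^2f_2\eta$, so this lowest weight vector is fixed by the involution of $\mathbf8^+$. The invariant pairing on $\mathbf8$ is unique up to scale, and is non-zero on the highest and lowest weight vectors. It is therefore preserved, and $\mathbf8^+$ is self-dual. So is $\mathbf{27}^+$, being the only lift of $\mathbf{27}$ in $\mathbf8^+\otimes\mathbf8^+$. The same follows for $Z^-=Z^+\otimes\mathbf1^-$.

Next let $Y$ be $\mathbf8$ or $\mathbf{27}$, with highest weight vector $\xi$. A module map $Y\to\mathbf8\otimes Y$ is determined by the image of $\xi$. Since $Y$ is simple, this singular vector is determined by its component in $\mathbf8_0\otimes\xi$, where $\mathbf8_0$ is the $2$-dimensional zero weight space. The multiplicity in $\CC$ is $2$, so $\Hom_\CC(Y,\mathbf8\otimes Y)\cong\mathbf8_0$, compatibly with the involutions. The involution exchanges the basis vectors $f_1f_2\eta$ and $f_2f_1\eta$ of $\mathbf8_0$. Hence $\mathbf8^+\otimes Y^+$ contains $Y^++Y^-$.

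For the last product, factor the Grothendieck ring of $\CC^\gamma$ by the ideal spanned by the induced objects $U\oplus\gamma U$. The quotient has a basis consisting of the classes $[Z^+]=-[Z^-]$ for self-dual simple $Z$. Put $x=[\mathbf8^+]$ and $y=[\mathbf{27}^+]$. Self-duality shows that $\mathbf8^+$ occurs in $\mathbf8^+\otimes\mathbf{27}^+$, so we have proved that $x^2=1+y$ and $xy=x$. Then
\[y^2=(x^2-1)y=x^2-y=1.\]
Thus the two lifts of $\mathbf8$ occur equally often in $\mathbf{27}^+\otimes\mathbf{27}^+$, and so do the two lifts of $\mathbf{27}$.
\end{proof}

\subsection{A difference which factorises}

To show that few other values are shared we use a pair of mutant links whose difference can be found by hand. The tangle is essentially the tangle $AB$ of \cite{DGST,Mo}. Factors of a similar kind have been found in the $(2,1)$-coloured Homfly invariants of Conway mutants \cite{MC,NRS}.

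Start from two vertical arcs and put a positive curl in the second, with its loop on the left. Insert a right-handed full twist between the first arc and the descending part of the loop. Call this $3$-crossing pure tangle $A$, and let $B$ be given by switching all its crossings. Then $\overline A=A$ and $\overline B=B$, so $\overline{AB}=BA$. In products the right-hand factor is placed at the bottom.

Let $M$ be the right-handed full twist of one upward string about a cable of three upward strings on its left. Define a $4$-component link $P_0\subset W$ by describing $K(F,P_0)$ from the bottom up. Take three upward strings and create a pair $\up\dn$ on their right by a cup. Apply $M^{-1}$ to the first four strings, then the $(3,2)$ parallel of $F$, and then $M$. Cap off the pair and close the other three strings.

\begin{theorem}\label{AB}
The mutant links $L=K(AB,P_0)$ and $L'=K(BA,P_0)$ satisfy
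\[\langle L\rangle-\langle L'\rangle=2z^2(q+q^{-1})(q+1+q^{-1})\,\{0\}\prod_{N=-3}^3\{N\}.\]
\end{theorem}

\begin{proof}
Work over $\mathbf Q(v,s)$, and let $X$ denote the three strings carrying a minimal Hecke algebra idempotent of shape $\lambda$. We use the following standard facts \cite{AM,Bl}. The closure of a minimal idempotent of shape $\mu$ has value $d_\mu=\prod\{c\}/(z[l])$, where $c$ and $l$ run through the contents and hook lengths of the cells of $\mu$. The algebra $\mathcal E=\End(X\up)$ has a basis of orthogonal idempotents $e_i$, one for each cell $i$ which can be added to $\lambda$, and $M=\sum x_ie_i$ with $x_i=q^{c(i)}$. Closing the last string gives a linear form $\tr$ on $\mathcal E$ with $\tr(e_i)=p_i=d_{\lambda+i}/d_\lambda$.

The cup identifies $\mathcal E$ with $\Hom(X,X\up\dn)$. Let $\mathsf A$ be the operator on $\mathcal E$ given by the parallel of $A$ with an extra right-handed full twist of the strings $\up\dn$, and let $\mathsf B$ be given by its mirror image. The extra twists slide along the second arc and cancel in $\mathsf{AB}$ and $\mathsf{BA}$. So
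\begin{equation}\label{sum}
\langle L\rangle-\langle L'\rangle=\sum_{|\lambda|=3}n_\lambda d_\lambda\,\Omega(M,M^{-1}),\qquad
\Omega(f,g)=\tr\bigl(f\cdot(\mathsf{AB}-\mathsf{BA})g\bigr),
\end{equation}
where $n_\lambda$ is the number of standard tableaux of shape $\lambda$.

\smallskip
\emph{The matrix of $\mathsf A$.}
In the diagram for $\tr(f\cdot\mathsf Ag)$ the crossing of the curl has become four crossings, which we name by the points of the compass. West and east are positive, north and south are negative. The west crossing and the inner loop form a curl on a single string. Apart from this curl the diagram to the right of $X$ is a closed $2$-braid, running clockwise about the centre of the four crossings. Along it we meet $g$, the south crossing, the twist with $X$, the north crossing, $f$ and the east crossing, in that order. Hence
\begin{equation}\label{braid}
\tr(f\cdot\mathsf Ag)=\tr_2(\sigma f\sigma^{-1}MC\sigma^{-1}g).
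\end{equation}
Here $\sigma$ crosses the last two strings of $X\up\up$ and $\tr_2$ closes them. The element $C$ is a positive curl on the last string whose descending part makes a right-handed full twist with $X\up$.

Put $M_2=\sigma M\sigma$ and $\omega=\tr(M^{-1})$. Switching the crossing of the curl in $C$ gives $vM_2^{-1}$. Smoothing it leaves a loop around $X\up$, which is the result of closing the last string in
\[M_2^{-1}=\sigma M^{-1}\sigma^{-1}-zM^{-1}\sigma^{-1}.\]
Closing the last string in $\sigma f\sigma^{-1}$ gives $\tr(f)\cdot1$ for any $f\in\mathcal E$, so the loop is $\omega-zvM^{-1}$. Applying this one cell at a time shows that $\omega=\delta-zv\sum q^{-c}$, summed over the cells of $\lambda$. It also gives
\[D:=MC=vMM_2^{-1}+z\omega M-z^2v.\]

For $i\ne j$ the space $e_i\End(X\up\up)e_j$ lies in the $2\times2$ matrix block of shape $\lambda+i+j$. In this block $M=\mathrm{diag}(x_i,x_j)$ and $M_2=\mathrm{diag}(x_j,x_i)$, so $D$ is diagonal, say $\mathrm{diag}(D_i,D_j)$. The relation $M_2\sigma^{-1}=(\sigma^{-1}+z)M$ shows that the diagonal entries of $\sigma^{-1}$ are $zx_i/(x_j-x_i)$ and $zx_j/(x_i-x_j)$. Thus $e_i\sigma^{-1}D\sigma^{-1}e_j=b_{ij}\,e_i\sigma^{-1}e_j$, where
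\begin{equation}\label{b}
b_{ij}=-z\,\frac{x_iD_i-x_jD_j}{x_i-x_j}
=-z\Bigl(v\Bigl(\frac{x_i}{x_j}+1+\frac{x_j}{x_i}\Bigr)+z\omega(x_i+x_j)-z^2v\Bigr).
\end{equation}
Since $\tr_2(\sigma e_i\sigma^{-1}e_j)=p_ip_j$, equation \eqref{braid} shows that the off-diagonal entries of $\mathsf A$ are $b_{ij}p_j$. Those of $\mathsf B$ are $b'_{ij}p_j$, where $b'_{ij}$ is given by inverting $v$ and $s$ in $b_{ij}$.

\smallskip
\emph{The commutator.}
The element $1\in\mathcal E$ is an eigenvector of $\mathsf A$ and $\mathsf B$, because a bare cup can be pulled through the second arc. After subtracting scalars we may assume that the rows of both matrices sum to zero. For $\lambda=(3)$ and $(1,1,1)$ they are then proportional $2\times2$ matrices, and $\Omega=0$.

Now let $\lambda=(2,1)$, so that $x=(x_1,x_2,x_3)=(q^2,1,q^{-2})$. Write $b_l=b_{ij}$ when $\{i,j,l\}=\{1,2,3\}$. Both operators are self-adjoint for the form $\tr(fg)$, so $\Omega$ is alternating, and $\Omega(f,1)=0$. From
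\[(\mathsf{AB})_{12}=-(b_3p_2+b_2p_3)b'_3p_2-b_3p_2(b'_3p_1+b'_1p_3)+b_2b'_1p_2p_3\]
we find that $\Omega(e_1,e_2)=-p_1p_2p_3\det(1,b,b')$, where $1$ stands for $(1,1,1)$. Hence
\begin{equation}\label{omega}
\Omega(M,M^{-1})=-p_1p_2p_3\det(1,b,b')\det(1,x,x^{-1}).
\end{equation}

Put $u=q+q^{-1}$ and $r=\sum x_l=\sum x_l^{-1}=u^2-1$. Then $z\omega=v^{-1}+v(u-r)$, while $x_i+x_j=r-x_l$ and $x_i/x_j+2+x_j/x_i=(r-x_l)(r-x_l^{-1})$. Up to terms independent of $l$, equation \eqref{b} gives
\[b_l\equiv z\bigl((v^{-1}+vu)x_l+vrx_l^{-1}\bigr),\qquad
b'_l\equiv-z\bigl(v^{-1}rx_l+(v+v^{-1}u)x_l^{-1}\bigr).\]
Since
\[(v^{-1}+vu)(v+v^{-1}u)-r^2=u(v^2+v^{-2}-q^3-q^{-3})=u\{3\}\{-3\},\]
we get $\det(1,b,b')=-z^2u\{3\}\{-3\}\det(1,x,x^{-1})$. Finally $n_\lambda=2$, $\det(1,x,x^{-1})^2=z^6[2]^4[4]^2$, and
\[d_\lambda=\frac{\{1\}\{0\}\{-1\}}{z^3[3]},\qquad
p_1p_2p_3=\frac{\{2\}\{0\}\{-2\}[3]^2}{z^3[2]^4[4]^2}.\]
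Substitution in \eqref{omega} and \eqref{sum} gives the result.
\end{proof}

\subsection{The complete list}

\begin{theorem}\label{locus}
Let $v$ and $s$ be non-zero complex numbers. The value of the Homfly polynomial at $(v,s)$ is shared by genus $2$ mutant knots if and only if either
\begin{enumerate}
\item $v^2=s^{2N}$ for an integer $N$ with $|N|\le2$, or
\item $v^2=s^{\pm6}$ and $s^2$ is a root of unity of order $6$, $7$ or $8$.
\end{enumerate}
\end{theorem}

\begin{proof}
In the first case the value is that of the Alexander polynomial, the constant $1$ or the Jones polynomial, and these are shared \cite{CL}. The second case is theorem \ref{roots}.

Conversely, suppose that the value is shared, and put $a=v^2$. By taking mirror images, the value with $a^{-1}$ in place of $a$ is shared too.

Let $\Delta$ be the difference of the Homfly polynomials of $S_{55}$ and $S'_{55}$. According to \cite{MR}, up to a unit,
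\begin{equation}\label{cyc}
\Delta=\Phi_1^8\,\Phi_2^3\,\Phi_3^2\,\Phi_4^2\,\Phi_5\,\Phi_6\,\Phi_7\,\Phi_8\qquad\text{when }a=q^3.
\end{equation}
Substituting $l^2=-a$ and $m^2=0,3,2$ in the tables of coefficients there\footnote{In the arXiv version the coefficient of $m^{12}l^0$ for $S_{55}$ is printed as $1386$. It should be $-1386$, as the equality of the two Alexander polynomials shows.} gives
\[\Delta=\begin{cases}
a^{-2}(1-a)^7(2+a)&\text{if }q=1,\\
a^{-2}(1-a^3)^2(2a^2-a-4)&\text{if $q$ has order }3,\\
-a^{-1}(1-a)(1+a)^2(1+a^2)^2&\text{if $q$ has order }4.
\end{cases}\]
In each of these three cases, if $a$ and $a^{-1}$ are both roots then $a$ is a power of $q$, and condition 1 holds.

For all other $q$ we have $z\ne0$. Any link in $W$ with more than one component is then $z^{-1}$ times a difference of two links with fewer components, by the skein relation. By induction $\langle K(F,P)\rangle=\langle K(F,\tau P)\rangle$ at $(v,s)$ for every link $P$. So the Laurent polynomial in theorem \ref{AB} vanishes at $(v,s)$. As $q$ does not have order $1$, $3$ or $4$, this forces $a=q^N$ with $|N|\le3$.

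If $|N|=3$ we may assume that $N=3$, by the mirror symmetry. Then \eqref{cyc} shows that $q$ is a root of unity of order at most $8$. Orders up to $5$ fall under condition 1, and the rest under condition 2.
\end{proof}

\begin{remark}
In the plane with coordinates $v^2$ and $z^2$, condition 1 describes three curves. Condition 2 describes eleven points off these curves: one for order $6$, six for order $7$ and four for order $8$.
\end{remark}

\subsection{Other questions}

We have not found the corresponding list of shared values for the Kauffman polynomial. Theorem \ref{all} shows only that it meets each of the curves for $so(N)$, $N\ge5$, and $sp(2N)$, $N\ge2$, in a finite set. It would also be interesting to know whether the whole product \eqref{cyc}, with its multiplicities, divides every difference at $v=s^3$. By theorem \ref{locus} each of its irreducible factors does.

\end{document}
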